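\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bc}{{\bf c}}
\newcommand{\be}{{\bf 1}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\sq}{$\square$}

\title{On the tensor category attached to the lowest cell of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system with $S$ finite and nonempty. To a two-sided cell $\bc\subset W$ G.~Lusztig attached a based ring $J_\bc$ and a semisimple monoidal category $\cM_\bc$ with Grothendieck ring $J_\bc$, see \cite{L2} Chapter 18 and \cite{EW2}. For an affine Weyl group he conjectured that $J_\bc$ is the equivariant $K$-ring of the square of a finite set acted on by a reductive group (\cite{L1} 10.5). R.~Bezrukavnikov and V.~Ostrik \cite{BO} proved this on the level of categories, up to central extensions of stabilizers. For the lowest cell the reductive group is the whole Langlands dual group, and the statement about rings is due to N.~Xi \cite{X1}. The boundedness property needed to define $\cM_\bc$ is now known for all $W$, see \cite{CH, HX}. So one can ask what replaces the dual group when $W$ is not affine.

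We study this question for the lowest cell. For every $W$ we show that $\cM_\bc$ is a matrix category over an analogue $\cS$ of the Satake category (Theorem 1). If $W$ is irreducible, infinite and not affine, then no reductive group can describe it (Theorem 2). Under a condition $(*)$ on parabolic subgroups we find all structure constants of $J_\bc$ (Theorem 3). The main result (Theorem 4) says that if moreover $W$ is word hyperbolic, then the dual group is a {\em free quantum group}. It is a free product of copies of $SL_q(2)$ and of the free analogue of $GL_q(2)$, indexed by an explicit set of elements of $W$. This applies to all reflection groups of the hyperbolic plane and to all word hyperbolic Coxeter groups of type FC, for example the right-angled ones.

This is a partial answer to the question above. We do not treat the other cells, and we have not been able to remove $(*)$ for word hyperbolic groups. The parameters $q$ are defined as quantum dimensions, and we give no closed formula for them.

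Two recent results are essential: the proof of the sharp bound for the $a$-function by J.~Hu and S.~Xue \cite{HX}, and the construction of intersecting sets of walls by X.~Chen and H.~Hu \cite{CH}. The closest earlier work is by X.~Xie \cite{Xie}, who factored the lowest cell into indecomposable elements and computed the ring $J_\bc$ when the Coxeter graph is complete. The factorization in \ref{box} extends those of \cite{X1, Xie}. T.~Xu \cite{Xu} found fusion rings of free quantum groups in certain subregular cells, and B.~Elias \cite{E} described the categories for dihedral groups. The passage from fusion rules to categories in \ref{TL} follows an idea of T.~Banica \cite{Ba}.

\section{Recollections}
\subsection{Notations}
Let $l$ be the length function and $\le$ the Bruhat order. Let $\cL(x)$ and $\cR(x)$ be the left and right descent sets of $x$. We write $x\cdot y$ for $xy$ when $l(xy)=l(x)+l(y)$. We write $x\preceq z$, and call $x$ a prefix of $z$, if $z=x\cdot y$ for some $y$. Two elements with a common upper bound for $\preceq$ have a least one, their {\em join}, see \cite{BB} 3.2.

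For $I\subset S$ let $W_I$ be the subgroup generated by $I$, and put ${}^IW=\{e\mid \cL(e)\cap I=\emptyset\}$. If $e\in{}^IW$ and $t\in S$, then either $et\in{}^IW$ or $et=se$ with $s\in I$ (Deodhar's Lemma). The set $I$ is {\em spherical} if $W_I$ is finite, and then $w_I$ denotes the longest element of $W_I$. Descent sets are spherical.

For $K\subset S$ let $N(K)$ be the maximum of $l(w_I)$ over spherical $I\subset K$, and put $N=N(S)$. We call a spherical set $I$ {\em special} if $l(w_I)=N$. A descent set containing a special set is equal to it. An element $x$ is {\em right special} if $\cR(x)$ is special.

\subsection{Hecke algebra}
The Hecke algebra $\cH$ over $\BZ[v,v^{-1}]$ has the standard basis $H_w$, with $H_s^2=1+(v-v^{-1})H_s$, and the Kazhdan--Lusztig basis $C_w\in H_w+\sum_{y<w}v^{-1}\BZ[v^{-1}]H_y$. Write
$$
H_xH_y=\sum_z f_{x,y,z}H_z,\qquad C_xC_y=\sum_z h_{x,y,z}C_z .
$$

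Fix a reduced expression $y=s_1\cdots s_k$ and let $r_i=s_1\cdots s_i\cdots s_1$. A {\em folding} of length $n$ for the pair $(x,y)$ is a subsequence $\sigma_1,\ldots,\sigma_n$ of $r_1,\ldots,r_k$ such that the elements $c_0=x^{-1}$, $c_j=\sigma_jc_{j-1}$ satisfy $c_0>c_1>\cdots>c_n$. Multiplying $H_x$ by $H_{s_1},\ldots,H_{s_k}$ in turn gives
$$
H_xH_y=\sum_{\rm foldings}(v-v^{-1})^n\,H_{c_n^{-1}y}. \eqno{(1)}
$$
So the $f_{x,y,z}$ are polynomials in $v-v^{-1}$ with nonnegative coefficients, and leading terms never cancel in sums of their products. The coefficients of $H_xH_y$ are all constant only if $xy=x\cdot y$.

The standard trace on $\cH$ gives the symmetries
$$
f_{x,y,z}=f_{x^{-1},z,y}=f_{z,y^{-1},x}=f_{y^{-1},x^{-1},z^{-1}}. \eqno{(2)}
$$
If $t\in\cR(y)\cap\cR(z)$, then
$$
f_{x,y,z}=f_{x,yt,zt}+(v-v^{-1})f_{x,yt,z}. \eqno{(3)}
$$
For spherical $I$ and $w\in W_I$, the polynomial $f_{w_I,w_I,w}=f_{w_I,w,w_I}$ has degree $l(w)$. Hence if $I=\cR(x)$ is special and $s\in I$, then
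$$
\deg f_{x,w_I,x}=N,\qquad \deg f_{x,w_I,xs}=N-1. \eqno{(4)}
$$

\subsection{The sharp bound}\label{bound}
The following is proved in \cite{HX}, Theorem 1.5 and Proposition 4.1. As noted there, part (a) was also obtained by Q.~Tang and by K.~Gan, Q.~Tang and X.~Xie.

{\bf Theorem.} (a) {\em We have $\deg f_{x,y,z}\le N$ for all $x,y,z\in W$.}

(b) {\em Let $y\ne1$. Suppose that for each $t\in\cR(y)$ there are $x,z\in W$ with $\deg f_{x,y,z}=N$ and $\deg f_{x,yt,z}=N-1$. Then $y$ is right special.}

The conclusion of Proposition 4.1 of \cite{HX} is that $\max_{w,w'}\deg f_{y,w,w'}=l(w_{\cR(y)})$. By (2) this maximum is $N$ here, which gives (b).

Let $\gamma_{x,y}^z$ be the coefficient of $v^N$ in $f_{x,y,z}$. By (a) we have $\deg h_{x,y,z}\le N$, and the coefficient of $v^N$ in $h_{x,y,z}$ is again $\gamma_{x,y}^z$. We have
$$
\gamma_{x,y}^z\ne0\ \Longrightarrow\ \cR(y)=\cR(z),\quad \cL(x)=\cL(z),\quad \cR(x)=\cL(y). \eqno{(5)}
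$$
Indeed, if $t\in\cR(z)-\cR(y)$, then (3) gives $\deg f_{x,yt,z}=N+1$, which is impossible. The remaining inclusions follow by (2).

Let $\bc$ be the set of elements having a right special prefix. By (a) and \cite{X2} Theorem 1.5, \cite{Xie} Theorem 2.1, it is the lowest two-sided cell, and the $a$-function equals $N$ on it. The associative ring $J_\bc$ has the basis $t_x$, $x\in\bc$, and the product $t_xt_y=\sum_z\gamma_{x,y}^zt_z$. Let $\langle\, ,\rangle$ be the form for which this basis is orthonormal. By (2), left and right multiplication by $t_x$ are adjoint to left and right multiplication by $t_{x^{-1}}$.

\subsection{Intersecting sets}\label{walls}
A set of reflections is {\em intersecting} if any two of its elements generate a finite group. We need the following results of \cite{CH}.

{\bf Theorem.} (a) {\em The cardinalities of intersecting sets are bounded by a constant $M$ depending only on $(W,S)$.}

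(b) {\em If $\sigma_1,\ldots,\sigma_n$ is a folding, then the group $\langle\sigma_1,\ldots,\sigma_n\rangle$ is generated by an intersecting set of exactly $n$ reflections.}

Part (a) is Theorem 1.5 of \cite{CH}. Theorem 3.1 and formula (3.1) of that paper produce intersecting sets $Q_j$ of cardinality $j$. The set $Q_j$ consists of $\sigma_j$ and of the elements of $Q_{j-1}$, some of which are conjugated by $\sigma_j$. Thus $\langle Q_j\rangle=\langle Q_{j-1},\sigma_j\rangle$, and (b) follows.

\subsection{Soergel bimodules}\label{Soergel}
Let $R$ be the complexified ring of polynomial functions on the reflection faithful representation of $W$ used in \cite{EW1}, and let $R^I$ be the ring of $W_I$-invariants. For spherical $I$ and $J$ there is a category of singular Soergel $(R^I,R^J)$-bimodules \cite{Wi}. Morphisms are maps of degree zero, and $(k)$ denotes the grading shift. Up to shift, the indecomposable objects are the bimodules $B_x={}^IB_x^J$, where $x$ runs over the longest elements of the double cosets $W_I\backslash W/W_J$. In particular ${}^IB^I_{w_I}=R^I$.

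Put $\pi_I=v^{-l(w_I)}\sum_{w\in W_I}v^{2l(w)}$. By \cite{Wi} and \cite{EW1} we have:

(i) The class of $B_x$ is $C_x$, and the tensor product over $R^J$ corresponds to the operation $(h,h')\mapsto hh'/\pi_J$.

(ii) The space $Hom(B_x,B_y(k))$ is zero for $k<0$, and it has dimension $\delta_{x,y}$ for $k=0$.

(iii) Every singular Soergel bimodule has a left and a right dual. This is because the extensions $R^J\subset R^I$, $I\subset J$, are Frobenius.

The category $\cM_\bc$ consists of finite direct sums of the bimodules ${}^\emptyset B_x^\emptyset$, $x\in\bc$. For $X,X'\in\cM_\bc$ the summands of $X\otimes_RX'$ have the form $B_z(j)$ with $|j|\le N$. By (ii), the summands with $j>-N$ form a canonical subbimodule, and the quotient by it is $(X\bullet X')(-N)$. This defines the product $\bullet$. The associativity constraint comes from identifying both triple products with the quotient of $X\otimes_RX'\otimes_RX''$ of shift $-2N$.

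If $\bc$ has infinitely many left cells, the unit of $\cM_\bc$ is an infinite direct sum. By a tensor equivalence we mean an equivalence compatible with the products and the associativity constraints.

\section{The Satake category}
\subsection{Special elements}\label{special}
The following consequence of the sharp bound is used throughout.

{\bf Lemma.} {\em If $I=\cR(x)$ is special and $e\in{}^IW$, then $xe=x\cdot e$ and $\cL(xe)=\cL(x)$.}

{\bf Proof.} The product $H_xH_{w_Ie}=H_xH_{w_I}H_e$ contains the term $f_{x,w_I,x}H_xH_e$. By (4) and Theorem \ref{bound}(a), the coefficients of $H_xH_e$ are constant. So $xe=x\cdot e$. If $sx>x$, then $\cR(sx)=I$ as well. Hence $sxe=sx\cdot e$ and $s\notin\cL(xe)$. \sq

If $I=\cR(x)=\cL(y)$ is special, we put $x*y=xw_Iy$. By the Lemma and its mirror image,
$$
l(x*y)=l(x)+l(y)-N,\qquad \cL(x*y)=\cL(x),\qquad \cR(x*y)=\cR(y).
$$
A right special element $x$ is a prefix of $z$ if and only if $z=x*y$ for some $y$, and $y$ is then unique.

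For special $I$ and $J$ put $\cP(I,J)=\{x\mid \cL(x)=I,\ \cR(x)=J\}$. Under $*$ these sets form a category $\cP$, whose objects are the special sets and whose identities are the elements $w_I$. Cancellation holds on both sides, and $x\mapsto x^{-1}$ is an anti-involution. An {\em atom} is a non-identity element of $\cP$ which is not a product of two non-identity elements. Every element of $\cP$ is a product of atoms. For an affine Weyl group $\cP$ plays the role of the monoid of dominant weights, and the atoms that of the fundamental weights.

{\bf Proposition.} {\em If $I=\cR(x)=\cL(y)$ is special, then}
$$
C_xC_y=\pi_I\sum_z\gamma_{x,y}^zC_z. \eqno{(6)}
$$
{\em Here $\gamma_{x,y}^{x*y}=1$, and every other $z$ which occurs is shorter than $x*y$.}

{\bf Proof.} We have $C_x=hC_{w_I}$ and $C_y=C_{w_I}h'$. Here $h$ is $H_{xw_I}$ plus shorter terms, and $h'$ is $H_{w_Iy}$ plus shorter terms. So $C_xC_y=\pi_I\,hC_{w_I}h'$, and $hC_{w_I}h'$ is $H_{x*y}$ plus shorter terms. Each $h_{x,y,z}/\pi_I$ is a Laurent polynomial of degree $\le0$ which is invariant under $v\mapsto v^{-1}$. It is therefore the constant $\gamma_{x,y}^z$. \sq

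\subsection{Joins}\label{joins}
{\bf Proposition.} {\em The join of two right special elements, when it exists, is right special. In particular, the join of two elements of $\cP$ lies in $\cP$.}

{\bf Proof.} Let $y$ be the join, and let $t\in\cR(y)$. One of the two given elements, say $x$, is not a prefix of $yt$. Put $I=\cR(x)$ and write $y=x\cdot e$ with $e\in{}^IW$.

We have $et>e$, since otherwise $x\preceq yt$. As $yt<y$, Lemma \ref{special} shows that $et\notin{}^IW$. So $et=se$ with $s\in I$, and $yt=xs\cdot e$. Put $z=w_I\cdot e$. Then $zt<z$.

By (2) and (4), the coefficient of $H_{w_I}$ has degree $N$ in $H_{x^{-1}}H_x$ and degree $N-1$ in $H_{x^{-1}}H_{xs}$. Multiplying on the right by $H_e$ we get
$$
\deg f_{x^{-1},y,z}=N,\qquad \deg f_{x^{-1},yt,z}\ge N-1 .
$$
By (3) the last inequality is an equality. So Theorem \ref{bound}(b) applies to $y$. The second assertion follows from Lemma \ref{special}. \sq

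\subsection{Factorization of the cell}\label{box}
Let $\bY$ be the set of right special elements having no proper right special prefix. It may be infinite. For $p\in\bY$ put $I_p=\cR(p)$.

{\bf Lemma.} {\em If $\gamma_{x,y}^z\ne0$, then $x=e\cdot x_0$ and $z=e\cdot z_0$, where $\cL(x_0)$ is special and $\gamma_{x_0,y}^{z_0}\ne0$.}

{\bf Proof.} By (2) it is enough to prove the mirror statement, in which a common suffix is removed from $y$ and $z$. We use induction on $l(y)$. We have $y\ne1$, and $\cR(y)=\cR(z)$ by (5). If $\gamma_{x,yt}^{zt}\ne0$ for some $t\in\cR(y)$, we apply the induction hypothesis. Otherwise (3) gives $\deg f_{x,yt,z}=N-1$ for all $t\in\cR(y)$. Then $y$ is right special by Theorem \ref{bound}(b). \sq

{\bf Proposition.} (a) {\em If $p\in\bY$ and $\cL(y)=I_p$, then $t_pt_y=t_{p*y}$.}

(b) {\em For $p,p'\in\bY$ we have $t_{p'^{-1}}t_p=\delta_{p,p'}t_{w_{I_p}}$.}

(c) {\em Every $x\in\bc$ can be written uniquely as $p*m*p'^{-1}$ with $p,p'\in\bY$ and $m\in\cP(I_p,I_{p'})$.}

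{\bf Proof.} (a) Let $\gamma_{p,y}^z\ne0$. Write $p=e\cdot x_0$ and $z=e\cdot z_0$ as in the Lemma, and put $K=\cL(x_0)$. Then $ew_K$ is a right special prefix of $p$, so it equals $p$. Thus $x_0=w_K$ and $K=I_p$. Since $C_{w_K}C_y=\pi_KC_y$, we get $z_0=y$, that is $z=p*y$. The coefficient is $1$ by Proposition \ref{special}.

(b) We have $\gamma_{p'^{-1},p}^z=\gamma_{p',z}^p$. By (5) and (a), this number is $1$ if $p=p'*z$ and is zero otherwise. The equality $p=p'*z$ forces $p'=p$ and $z=w_{I_p}$.

(c) Let $p$ be a minimal right special prefix of $x$, and write $x=p*y$. The element $y^{-1}$ is right special. Taking a minimal right special prefix $p'$ of it, we get $y=m*p'^{-1}$ with $m\in\cP$. By (a) and its mirror image, $t_x=t_pt_mt_{p'^{-1}}$. Now (b) shows that $x$ determines $p$, $p'$ and $m$. \sq

\subsection{The category $\cS$}
For special $I$ and $J$ let $\cS(I,J)$ be the category of finite direct sums of the bimodules ${}^IB_x^J$, $x\in\cP(I,J)$, without shifts. By \ref{Soergel}(ii) it is semisimple. By (6) and \ref{Soergel}(i),
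$$
B_x\otimes_{R^J}B_y\cong\bigoplus_zB_z^{\oplus\gamma_{x,y}^z}.
$$
So these categories form a 2-category $\cS$ whose objects are the special sets. We call it the {\em Satake category} of $W$.

Let $Mat_\bY(\cS)$ be the category of finitely supported families $X=(X_{p,p'})_{p,p'\in\bY}$ with $X_{p,p'}\in\cS(I_p,I_{p'})$. Its product is the convolution $(XX')_{p,p''}=\bigoplus_{p'}X_{p,p'}\otimes X'_{p',p''}$.

{\bf Theorem 1.} {\em The 2-category $\cS$ is rigid, and $B_{x^{-1}}$ is left and right dual to $B_x$. There is a tensor equivalence $Mat_\bY(\cS)\to\cM_\bc$.}

{\bf Proof.} By \ref{Soergel}(iii) the bimodule $B_x$ has a dual on either side. This dual is indecomposable, so it has the form $B_y(k)$. The coevaluation and the evaluation are nonzero, so \ref{Soergel}(ii) gives $k\ge0$ and $k\le0$. Thus the unit is a summand of $B_x\otimes B_y$. Since $\gamma_{x,y}^{w_I}=\gamma_{x^{-1},w_I}^y$ for $I=\cL(x)$, this forces $y=x^{-1}$.

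For $p\in\bY$ put $E_p={}^\emptyset B_p^{I_p}$ and $E'_p={}^{I_p}B_{p^{-1}}^\emptyset$. Define
$$
\Phi(X)=\bigoplus_{p,p'}E_p\otimes X_{p,p'}\otimes E'_{p'} .
$$
By (6) and Proposition \ref{box}(a), the bimodule $E_p\otimes B_m\otimes E'_{p'}$ is $B_{p*m*p'^{-1}}$. By Proposition \ref{box}(c), $\Phi$ is an equivalence of semisimple categories.

The class of $E'_{p'}\otimes_RE_p$ is $C_{p'^{-1}}C_p$. By Proposition \ref{box}(b), its part of shift $-N$ is $R^{I_p}(-N)$ if $p=p'$ and is zero otherwise. All its other summands have larger shifts. Choose projections $e_p:E'_p\otimes_RE_p\to R^{I_p}(-N)$. They induce a split surjection
$$
\Phi(X)\otimes_R\Phi(X')\to\Phi(XX')(-N).
$$
By (6), tensoring over a ring $R^I$ with $I$ special creates no new shifts. So all summands of the kernel have shift $>-N$, and we obtain a functorial isomorphism $\Phi(X)\bullet\Phi(X')\cong\Phi(XX')$. In a triple product the two maps $e_p$ act on disjoint tensor factors. Hence this isomorphism respects the associativity constraints. \sq

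\subsection{Reductive groups do not suffice}
For a reductive group $F$ and a finite $F$-set $X$, centrally extended or not, the ring $K_F(X\times X)$ is a finite module over its center. It therefore satisfies a polynomial identity. So the next Theorem excludes a description of $J_\bc$ by a reductive group, even if infinitely many finite orbits are allowed.

{\bf Theorem 2.} {\em Let $W$ be irreducible, infinite and not affine, and let $I$ be special. Then there are $x,y\in\cP(I,I)$ such that $t_x$ and $t_y$ generate a free associative ring.}

{\bf Proof.} Suppose that $x,y\in\cP(I,I)$ have no common upper bound. By cancellation, distinct words in $x$ and $y$ have distinct products in $\cP$. By Proposition \ref{special} these products are the leading terms of the corresponding monomials in $t_x$ and $t_y$. So the monomials are linearly independent.

It remains to find such a pair. Assume that there is none. Every $z$ with $\cL(z)=I$ is a prefix of the longest element of $zW_I$, which lies in $\cP(I,I)$. So, for any $n$, the elements of $w_I\cdot{}^IW$ of length $\le n$ are all prefixes of a single element $z$.

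Order the reflections $r$ with $rz<z$ as follows: $r$ precedes $r'$ if $r'w<w$ implies $rw<w$ for all $w\in W$. If $r$ and $r'$ are incomparable, their walls cut $W$ into four nonempty parts, so $rr'$ has finite order. By Theorem \ref{walls}(a) and Dilworth's Theorem, this poset is a union of $M$ chains. A prefix of $z$ is determined by its set of inversions, which is a lower set of the poset. So $z$ has at most $(n+1)^M$ prefixes of length $\le n$.

Hence $W$ has polynomial growth. This is impossible, since $W$ contains a nonabelian free group by \cite{H}. \sq

\section{Tensor product rule}
\subsection{The condition $(*)$}
A set $K\subset S$ is {\em 2-spherical} if the order $m_{st}$ of $st$ is finite for all $s,t\in K$. By a {\em hyperbolic triangle group} we mean a Coxeter group of rank 3 whose labels $m,m',m''$ are finite and satisfy $1/m+1/m'+1/m''<1$. We consider the following condition.

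\medskip
$(*)$ {\em If $K$ is 2-spherical and contains a special set, then every irreducible component of $W_K$ is finite or is a hyperbolic triangle group.}
\medskip

It holds for the groups of type FC, which are those in which every 2-spherical set is spherical. It also holds for every group generated by the reflections in the sides of a hyperbolic polygon.

\subsection{Projection of foldings}\label{proj}
Let $K\subset S$, let $g$ be the shortest element of $gW_K$, and put $P=gW_Kg^{-1}$. Write each $w\in W$ as $w=g\bar we$ with $\bar w\in W_K$ and $e\in{}^KW$. Then $\bar1=1$. For a reflection $r\in W_K$ and $\sigma=grg^{-1}$ we have $\overline{\sigma w}=r\bar w$. Moreover $\sigma w<w$ if and only if $r\bar w<\bar w$.

By Deodhar's Lemma, a reduced expression of $y$ determines a reduced expression of $\bar y$. Its sequence of reflections is obtained by keeping those $r_i$ which lie in $P$ and conjugating them by $g^{-1}$. So the foldings for $(x,y)$ contained in $P$ correspond bijectively to the foldings in $W_K$ with initial element $c_0=\overline{x^{-1}}$ and second entry $\bar y$.

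\subsection{Foldings of maximal length}\label{finite}
We first need a fact from plane geometry.

{\bf Lemma.} {\em In a hyperbolic triangle group with largest label $m$, an intersecting set of $m$ reflections generates a finite group.}

{\bf Proof.} The mirrors are $m$ pairwise crossing lines in the hyperbolic plane. Any angle between two of them is at least $\pi/m$. Orient and number them so that they point to $m$ consecutive points among their $2m$ ends. Let $\theta_{ij}\in(0,\pi)$ be the angle between the oriented lines $i$ and $j$.

For $i<j<k$, either the three lines are concurrent and $\theta_{ij}+\theta_{jk}=\theta_{ik}$, or they bound a triangle with angles $\theta_{ij}$, $\theta_{jk}$ and $\pi-\theta_{ik}$. In the second case $\theta_{ij}+\theta_{jk}<\theta_{ik}$. Therefore
$$
\theta_{12}+\theta_{23}+\cdots+\theta_{m-1,m}+(\pi-\theta_{1m})\le\pi ,
$$
and equality holds only if all the lines are concurrent. Each of the $m$ terms is at least $\pi/m$, so equality does hold. The reflections thus fix a common point. \sq

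{\bf Proposition.} {\em Assume $(*)$. Then the reflections of any folding of length $N$ generate a finite group.}

{\bf Proof.} Let $G$ be the group they generate. By Theorem \ref{walls}(b) it is generated by an intersecting set.

Suppose that $m_{st}=\infty$ for some $s,t\in S$. Then $W$ is the amalgam of $W_{S-\{s\}}$ and $W_{S-\{t\}}$ over $W_{S-\{s,t\}}$, and it acts on the associated tree. The fixed subtrees of the generators of $G$ meet pairwise, so they have a common vertex. Thus $G$ is conjugate into $W_{S-\{s\}}$ or $W_{S-\{t\}}$. Repeating this argument, we get $G\subset gW_Kg^{-1}$ with $K$ 2-spherical.

By \ref{proj} we obtain a folding of length $N$ in $W_K$. It splits into foldings of lengths $n_i$ in the irreducible components $W_{K_i}$. By (1) and Theorem \ref{bound}(a) for $W_{K_i}$, we have $n_i\le N(K_i)$. Hence
$$
N=\sum_in_i\le\sum_iN(K_i)=N(K)\le N .
$$
So $K$ contains a special set, and $n_i=N(K_i)$ for all $i$.

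By $(*)$, each infinite $W_{K_i}$ is a hyperbolic triangle group, and $N(K_i)$ is its largest label. By Theorem \ref{walls}(b) and the Lemma, the folding in $W_{K_i}$ generates a finite group. So $G$ is a product of finite groups. \sq

\subsection{The structure constants}
{\bf Theorem 3.} {\em Assume $(*)$. Then for all $x,y\in\bc$ we have
$$
t_xt_y=\sum t_{x'*y'} ,
$$
where the sum is over all right special $u$ for which there are factorizations $x=x'*u^{-1}$ and $y=u*y'$.}

{\bf Proof.} By (1) we have $t_xt_y=\sum t_{c_N^{-1}y}$, summed over the foldings of length $N$. We match these foldings with the elements $u$.

Take a folding of length $N$. By Proposition \ref{finite} its reflections lie in a finite parabolic subgroup $P=gW_Kg^{-1}$. We choose $g$ shortest in $gW_K$. The reflections are distinct, so $K$ is special and the folding consists of all the reflections of $P$. In the notation of \ref{proj} we have $\bar y=w_K$. The chain $\bar c_0>\cdots>\bar c_N$ must go from $w_K$ to $1$.

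Put $u=gw_K$. This element is right special, and
$$
y=ue_1,\qquad x^{-1}=ue_2,\qquad c_N=ge_2,\qquad e_1,e_2\in{}^KW .
$$
Put $x'=e_2^{-1}w_K$ and $y'=w_Ke_1$. Then $x=x'*u^{-1}$, $y=u*y'$ and
$$
c_N^{-1}y=e_2^{-1}w_Ke_1=x'*y' .
$$

The folding determines $u$. Indeed, the set of those $w$ with $\sigma_jw<w$ for all $j$ is $u\,{}^KW$, and $u$ is its shortest element by Lemma \ref{special}. Also $u$ determines $P$, and hence the folding.

Conversely, let $u$ be a right special common prefix of $x^{-1}$ and $y$. Put $K=\cR(u)$ and $g=uw_K$. Then $\overline{x^{-1}}=\bar y=w_K$. In $W_K$ the full sequence of reflections of a reduced expression of $w_K$ is a folding for $(w_K,w_K)$, since every letter is a descent of $w_K$. By \ref{proj} it comes from a folding of length $N$ for $(x,y)$, and this folding gives back $u$. \sq

\subsection{Unique factorization}\label{free}
A Coxeter group is word hyperbolic if and only if it has no subgroup $\BZ^2$, see \cite{M}. We use only the latter property.

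{\bf Proposition.} {\em Assume $(*)$, and let $W$ be word hyperbolic. Then $\cP$ is the free category on its atoms.}

{\bf Proof.} By cancellation it is enough to show that two distinct atoms $a,b$ have no common upper bound. Suppose that they have one. By Proposition \ref{joins} their join lies in $\cP$, so it can be written as
$$
x=a*b'=b*a',\qquad a',b'\in\cP .
$$
Neither $a'$ nor $b'$ is an identity. Put $I=\cL(x)$.

The only common prefix of $a$ and $b$ in $\cP$ is $w_I$. As $x$ is the least upper bound, $a'^{-1}$ and $b'^{-1}$ also have no common prefix in $\cP$ other than an identity. By Theorem 3,
$$
t_{b^{-1}}t_a=t_{b^{-1}*a},\qquad t_{a'}t_{b'^{-1}}=t_{a'*b'^{-1}} .
$$
Hence
$$
1\le\langle t_at_{b'},t_bt_{a'}\rangle=\langle t_{b^{-1}}t_a,t_{a'}t_{b'^{-1}}\rangle\le1 . \eqno{(7)}
$$
So $b^{-1}*a=a'*b'^{-1}$. Taking inverses, we get
$$
a^{-1}*b=b'*a'^{-1}. \eqno{(8)}
$$

We claim that $b'\ne a^{-1}$. Otherwise (8) gives $a'=b^{-1}$. Then $t_at_{b'}$ and $t_bt_{a'}$ both contain $t_x$ and $t_{w_I}$, contrary to (7). Since $a^{-1}$ is an atom, it follows that $b'\not\preceq a^{-1}$. By (8) and Proposition \ref{joins}, the join of $a^{-1}$ and $b'$ is $a^{-1}*c$, where $c\in\cP$ is a non-identity prefix of $b$. So this join is $a^{-1}*b$.

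Put $A=a*a^{-1}$ and $B=b*b^{-1}$. By (8),
$$
A*B=a*b'*a'^{-1}*b^{-1}=x*x^{-1}.
$$
Taking inverses gives $B*A=x*x^{-1}$ too. So $A$ and $B$ commute in the monoid $\cP(I,I)$.

Suppose that $b\preceq A*y$ for some $y\in\cP$. Then $a*b'\preceq a*a^{-1}*y$, so $b'\preceq a^{-1}*y$. Hence $a^{-1}*b\preceq a^{-1}*y$, that is $b\preceq y$. By induction, $b$ is not a prefix of any $*$-power of $A$. In particular no positive power of $A$ equals a positive power of $B$. By additivity of length, no nonempty product of copies of $A$ and $B$ is an identity.

The map $y\mapsto yw_I$ is an injective homomorphism of monoids $\cP(I,I)\to W$. We conclude that $Aw_I$ and $Bw_I$ generate a subgroup $\BZ^2$ of $W$, a contradiction. \sq

So, under these assumptions, Theorem 3 gives for $x\in\cP$ and an atom $a$ composable with it
$$
B_x\otimes B_a\cong
\begin{cases}
B_{x*a}\oplus B_{x'}&\text{if }x=x'*a^{-1},\\
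B_{x*a}&\text{otherwise.}
\end{cases} \eqno{(9)}
$$

\section{The dual quantum group}
\subsection{Free quantum groups}\label{Hopf}
Let $\cQ$ be the set of atoms. Suppose that numbers $q_a=q_{a^{-1}}\in\BC^*$, $a\in\cQ$, are given, and put
$$
D_a=\begin{pmatrix}0&1\\-q_a&0\end{pmatrix}.
$$
Let $\cO(F)$ be the Hopf algebra generated by the entries of $2\times2$ matrices $u^a$, $a\in\cQ$, subject to the relations
$$
u^a\,D_a\,{}^tu^{a^{-1}}=D_a,\qquad {}^tu^{a^{-1}}\,D_a^{-1}\,u^a=D_a^{-1}.
$$
Each $u^a$ is the matrix of a comodule $V_a=\BC^2$. We write $Rep(F)$ for the category of finite dimensional $\cO(F)$-comodules.

The algebra $\cO(F)$ is a free product over the orbits of $a\mapsto a^{-1}$. An atom $a=a^{-1}$ contributes $\cO(SL_{q_a}(2))$. A pair $a\ne a^{-1}$ contributes the universal cosovereign Hopf algebra $H(q_a)$ of \cite{Bi}, the algebraic form of the free unitary quantum group. To see this, put $u=u^a$ and $u'={}^tD_a^{-1}u^{a^{-1}}\,{}^tD_a$. The relations become those of \cite{Bi} for the matrix ${}^tD_a^{-1}D_a=-{\rm diag}(q_a,q_a^{-1})$.

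Call $q$ {\em generic} if it is $\pm1$ or is not a root of unity. For generic $q$ the Hopf algebras $\cO(SL_q(2))$ and $H(q)$ are cosemisimple. The first obeys the Clebsch--Gordan rule, and the second obeys Banica's fusion rule (\cite{Ba, Bi}). The simple comodules of a free product of cosemisimple Hopf algebras are the alternating tensor products of nontrivial simple comodules of the factors \cite{Wa}.

Consequently, if all $q_a$ are generic, then $Rep(F)$ is semisimple. Its simple objects $V_x$ are indexed by all words $x$ in the alphabet $\cQ$, and they satisfy (9), with concatenation in place of $*$.

When $\cP$ is free, the elements of $\cP(I,J)$ are the words which are composable and lead from $I$ to $J$. Let $Rep(F)_{I,J}$ be the subcategory of direct sums of the corresponding $V_x$.

\subsection{Main theorem}\label{main}
{\bf Theorem 4.} {\em Let $W$ be a word hyperbolic Coxeter group satisfying $(*)$, and let $\bc$ be its lowest cell. Then there are generic numbers $q_a=q_{a^{-1}}$, $a\in\cQ$, with the following property. The category $\cM_\bc$ is tensor equivalent to the convolution category of finitely supported families
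$$
(V_{p,p'})_{p,p'\in\bY},\qquad V_{p,p'}\in Rep(F)_{I_p,I_{p'}} .
$$
If $S$ has only one special subset, then $\cS\simeq Rep(F)$. In this case $\cM_\bc$ is the category of finitely supported $F$-equivariant sheaves on $\bY\times\bY$, where $F$ acts trivially on $\bY$.}

The condition on $V_{p,p'}$ is the counterpart of the central extensions which occur in \cite{BO} for groups that are not simply connected.

{\bf Corollary.} {\em Suppose in addition that $I$ is the only special subset. Specialize $v$ to any positive real number, and put $e=C_{w_I}/\pi_I$. Then the spherical Hecke algebra $e\cH e$ is the free associative algebra on the elements $C_a$, $a\in\cQ$.}

{\bf Proof.} The elements $C_x/\pi_I$, $x\in\cP(I,I)$, form a basis of $e\cH e$. By (6) they multiply like the $t_x$. By Propositions \ref{special} and \ref{free}, the monomials in the $t_a$ are related to the basis $t_x$ by a unitriangular matrix. \sq

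This is an analogue of the Satake isomorphism. For a complete Kac--Moody group over a finite field with such a Weyl group, it describes the convolution algebra of compactly supported functions biinvariant under the parabolic subgroup of type $I$.

\subsection{Temperley--Lieb categories}\label{TL}
Consider an oriented graph with an involution $a\mapsto a^{-1}$ of the set of arrows, which exchanges source and target. Fix a number $\delta_a$ for each arrow. Let $\cT$ be the $\BC$-linear 2-category whose 1-morphisms are the paths, and whose 2-morphisms are generated by
$$
\eta_a:\be\to aa^{-1},\qquad \varepsilon_a:a^{-1}a\to\be ,
$$
with the relations
$$
(id\otimes\varepsilon_a)(\eta_a\otimes id)=id_a,\qquad (\varepsilon_a\otimes id)(id\otimes\eta_a)=id_{a^{-1}},\qquad \varepsilon_{a^{-1}}\eta_a=\delta_a .
$$

A {\em pairing} of a path $w$ is a noncrossing perfect matching of its arrows in which matched arrows are inverse to each other. It defines a morphism $\be\to w$ built from the $\eta_a$. Applying some $\varepsilon_a$ to a pairing either closes a loop or joins two arcs, and by the relations the result is a multiple of a pairing. So pairings span $Hom_\cT(\be,w)$.

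{\bf Lemma.} {\em Let $\cS'$ be a semisimple $\BC$-linear 2-category whose simple 1-morphisms $B_x$ are indexed by the paths and satisfy} (9). {\em Let $\cT\to\cS'$ be a 2-functor which sends each arrow $a$ to $B_a$. Then it is bijective on 2-morphisms, and the pairings form a basis of $Hom_\cT(\be,w)$. Moreover $\cS'$ is the additive Karoubi envelope of $\cT$.}

{\bf Proof.} For a path $w=a_1\cdots a_n$ put $B(w)=B_{a_1}\otimes\cdots\otimes B_{a_n}$. Let $U(w)\subset B(w)$ be the sum of the images of all the maps $id\otimes\eta\otimes id:B(w')\to B(w)$, where $w'$ is $w$ with two adjacent inverse arrows deleted. We show by induction on $n$ that $B(w)/U(w)\cong B_w$.

Write $w=xa$. Then $B(w)/(U(x)\otimes B_a)\cong B_x\otimes B_a$. If $x$ does not end with $a^{-1}$, we are done by (9). If $x=x'a^{-1}$, it remains to divide by the image of
$$
B(x')\to B(x')\otimes B_{a^{-1}}\otimes B_a\to B_x\otimes B_a\cong B_w\oplus B_{x'} .
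$$
This map corresponds under duality to the surjection $B(x)\to B_x$, so it is nonzero. The simple summands of $B(x')$ are indexed by paths with at most $n-2$ arrows. Hence the image is exactly $B_{x'}$, which completes the induction.

For $n>0$ it follows that every map $\be\to B(w)$ lands in $U(w)$. By semisimplicity it lifts to $\bigoplus B(w')$. By induction, $Hom(\be,B(w))$ is spanned by the images of the pairings. On the other hand, (9) shows that the multiplicity of $\be$ in $B(w)$ is the number of pairings of $w$.

So $Hom_\cT(\be,w)\to Hom(\be,B(w))$ is bijective, and the pairings are a basis. By duality the functor is bijective on all spaces of 2-morphisms. Finally, each $B_w$ is a summand of $B(w)$. \sq

\subsection{Proof of Theorem 4}
Take the graph whose vertices are the special sets and whose arrows are the atoms. By Proposition \ref{free} its paths are the elements of $\cP$, and (9) holds in $\cS$.

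By Theorem 1 we can choose for each atom $a$ maps $\eta_a:\be\to B_a\otimes B_{a^{-1}}$ and $\varepsilon_a:B_{a^{-1}}\otimes B_a\to\be$ satisfying the first two relations of \ref{TL}. Put $\delta_a=\varepsilon_{a^{-1}}\eta_a$. Both maps are nonzero, and $\be$ occurs once in the semisimple object $B_a\otimes B_{a^{-1}}$. So $\delta_a\ne0$.

If $a\ne a^{-1}$, rescaling $(\eta_a,\varepsilon_a)$ by $(\lambda,\lambda^{-1})$ multiplies $\delta_a$ by $\lambda$ and $\delta_{a^{-1}}$ by $\lambda^{-1}$. So we may assume that $\delta_a=\delta_{a^{-1}}$. Choose $q_a=q_{a^{-1}}$ with
$$
\delta_a=-q_a-q_a^{-1}.
$$
By Lemma \ref{TL}, $\cS$ is the additive Karoubi envelope of $\cT$.

The endomorphism algebra of the alternating path $aa^{-1}a\cdots$ with $n$ arrows is the Temperley--Lieb algebra on $n$ strands with loop value $\delta_a$. It is semisimple for every $n$, since $\cS$ is semisimple. As is well known, this implies that $q_a$ is generic.

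Now let $\cT_1$ be the 2-category of \ref{TL} for the graph with the same arrows and a single vertex. The matrices $D_a$ and $D_a^{-1}$ define maps of comodules
$$
\BC\to V_a\otimes V_{a^{-1}},\qquad V_{a^{-1}}\otimes V_a\to\BC .
$$
They satisfy the first two relations of \ref{TL}, and the loop value is $\sum_{i,j}(D_a)_{ij}(D_a^{-1})_{ij}=-q_a-q_a^{-1}$. By \ref{Hopf} and Lemma \ref{TL}, $Rep(F)$ is the additive Karoubi envelope of $\cT_1$.

The obvious 2-functor $\cT\to\cT_1$ is bijective on 2-morphisms, because the pairings are a basis on both sides. We obtain fully faithful functors $\cS(I,J)\to Rep(F)$ which are compatible with tensor products and associativity constraints. By (9) they send $B_x$ to $V_x$, so their images are the categories $Rep(F)_{I,J}$. Theorem 4 now follows from Theorem 1. \sq

\subsection{Examples}
(a) Let $W=\langle s,t\rangle$ be the infinite dihedral group. The special sets are $\{s\}$ and $\{t\}$, and the atoms are $st$ and $ts$. So $\cS$ is the two-colored Temperley--Lieb category, in agreement with \cite{E}.

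(b) Let $W=PGL_2(\BZ)$, with generators $r,s,t$ and labels $m_{rs}=3$, $m_{rt}=2$, $m_{st}=\infty$. The only special set is $I=\{r,s\}$. By the normal form in the amalgam $W=W_I*_{\langle r\rangle}\langle r,t\rangle$, the non-identity elements of $\cP(I,I)$ are
$$
rs\,(r^{\epsilon_1}t)\,s\,(r^{\epsilon_2}t)\,s\cdots s\,(r^{\epsilon_n}t)\,sr ,
$$
where $\epsilon_1\cdots\epsilon_n$ is a binary word beginning and ending with $1$. The product $*$ is concatenation of words, and inversion is reversal. The atoms are the words with no two adjacent letters $1$. So $F$ is an infinite free product. It has a factor $SL_q(2)$ for each of the palindromes $1$, $101$, $1001,\ldots$, and a factor $H(q)$ for each pair such as $\{100101,101001\}$. The parameter $q$ depends on the factor.

(c) Theorem 4 applies to every reflection group of the hyperbolic plane. If one angle of the polygon is nonzero and is smaller than all the other nonzero angles, then there is a single special set and $\cS\simeq Rep(F)$. This is the case for the triangle groups $(2,3,7)$, $(2,4,6)$ and $(3,3,4)$. The last two are Weyl groups of Kac--Moody groups, to which Corollary \ref{main} applies.

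(d) Theorem 3 applies to every right-angled Coxeter group. Theorem 4 applies to such a group when the graph of commuting pairs of generators has no induced cycle of length 4.

Neither hypothesis can be dropped altogether. In type $\tilde A_2$ the condition $(*)$ fails, and so does Theorem 3: the dual group is $SL_3$, and $V\otimes V$ contains $V^*$. The product of two infinite dihedral groups satisfies $(*)$, but its category $\cP$ is not free. It would be interesting to know whether Theorem 4 holds for all word hyperbolic Coxeter groups.

\end{document}
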